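# Nested and Laminar Resource Allocation in Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal, Jaillet and Maculan solve the separable convex integer resource allocation problem with $n$ variables, $m$ nested constraints and total resource $B$ in time $O(n\log m\log(B/n))$. We remove the factor $\log m$, and we allow lower and upper bounds on any laminar family. More precisely, we give a deterministic algorithm that runs in time $O(n+\log|\mathcal F|)$, where $\mathcal F$ is the set of feasible integer points. We prove that this is optimal for every individual constraint system. For continuous variables we obtain the optimal bound $O(n\log(B/\varepsilon))$.

## 1. Introduction

Let $V=\{1,\dots,n\}$ and write $x(S)=\sum_{i\in S}x_i$. Let $\mathcal L$ be a laminar family of subsets of $V$, meaning that any two members are disjoint or nested. We assume that $\mathcal L$ contains $V$ and all singletons, and is given by its inclusion tree. The problem is

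$$
\min\ f(x)=\sum_{i\in V} f_i(x_i)\quad\text{over}\quad 
\mathcal F=\{x\in\mathbb Z^V: L_S\le x(S)\le U_S\ \text{ for all } S\in\mathcal L\}. \tag{P}
$$

The $f_i$ are convex, the bounds are integers, and $L_V=U_V=B$. Bounds on sets other than $V$ and the singletons may be infinite. The problem NESTED of Vidal, Jaillet and Maculan [14] is the case with $0\le x_i\le d_i$ and upper bounds on $m$ prefix sums.

Arithmetic operations (including integer division), comparisons and evaluations of an $f_i$ take unit time. Our algorithm uses the $f_i$ only to compare marginal costs $c_i(k)=f_i(k)-f_i(k-1)$.

### Previous results

The best previous bounds known to me, for $x\ge0$, are listed below; see also the overview in [12]. Here $\log(B/n)$ abbreviates $\log(2+B/n)$.

| Constraints besides the total and the variable bounds | Time | Source |
|---|---|---|
| none | $O(n\log(B/n))$ | Frederickson–Johnson [4], Hochbaum [7] |
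| nested, upper bounds | $O(n\log m\log(B/n))$ | Vidal–Jaillet–Maculan [14] |
| nested, lower and upper bounds | $O(n\log m\log B)$ | Vidal–Gribel–Jaillet [13] |
| laminar, upper bounds | $O(n\log n\log(B/n))$ | Hochbaum [7] |
| laminar, lower and upper bounds | $n^2$ times logarithmic factors | as listed in [12] |
| nested, upper bounds, **0/1 variables** | $O(n)$ | Berendsohn–Gorbachev–Kozma [1], Görgens [5] |

The first row is optimal in the comparison model [7]. The last row is the recent linear-time algorithm for unit-time scheduling. It evaluates a sequence of insertions and minimum deletions on a single heap, and the extension to melding is left open in [1].

### New results

**Theorem 1.** A deterministic algorithm detects infeasibility of (P) in time $O(n)$, and otherwise solves (P) in time $O(n+\log|\mathcal F|)$. In particular, if $x\ge0$ is among the constraints, the time is
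$$O\big(n\log(2+B/n)\big).$$

The second claim follows from the first, since $|\mathcal F|\le\binom{B+n}{n}\le(e(1+B/n))^n$. So the four middle rows of the table all improve to the bound of the first row.

The bound $n+\log|\mathcal F|$ can be much smaller still:

- It is $O(n+\sum_i\log(1+d_i))$ when $0\le x_i\le d_i$.
- It is $O(n\log(2+w))$, whatever $B$ is, when every prefix sum is confined to a window of length $w$.
- It is $O(n)$ for 0/1 variables. This gives a minimum-weight basis of any laminar matroid in linear time.

**Theorem 2.** Fix any constraint system with $\mathcal F\neq\emptyset$. Every deterministic algorithm that solves (P) for this system by evaluating the $f_i$ at integers makes at least $\log_3|\mathcal F|$ evaluations in the worst case. This holds even if all other computation is free.

Writing the output takes time $\Omega(n)$. Hence the algorithm is *universally optimal* in the sense of [6]: no deterministic algorithm designed for one particular constraint system beats it by more than a constant factor, in the worst case over the costs.

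**Theorem 3.** Consider (P) with real variables $x\ge 0$ and continuous convex $f_i$, and let $0<\varepsilon\le1$. A feasible point within $\ell_1$-distance $\varepsilon$ of an optimum can be found in time $O(n\log(2+B/\varepsilon))$.

Conversely, let $n\ge2$ and let $B$ be a positive multiple of $n-1$. Then every deterministic algorithm needs at least $\frac{n-1}{2}\log_3\frac{B}{3\varepsilon}$ evaluations in the worst case, even for $\ell_\infty$-distance $\varepsilon$.

The bound in [14] is $O(n\log m\log(B/\varepsilon))$, for $\ell_\infty$-distance. We do not improve the strongly polynomial bound $O(n\log m)$ of [13, 14] for quadratic costs.

### Method and credit

The main step (Section 3) takes a box containing the optimum and halves the sum of its side lengths in $O(n)$ time. It runs the dynamic program on the tree with costs rounded in one direction. We show that this gives valid bounds on all variables, with total slack of the order of the total rounding error. Section 4 turns a one-sided bound into a box. Section 5 works at each scale on a subset of the variables, and bounds the total size of these subsets by $O(n+\log|\mathcal F|)$.

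Several ingredients come from earlier work.

- The exact dynamic program is classical; see [8] for its dual form.
- The data structure combines the buffer merging of Munro and Paterson [10] with the suffix-minimum pointers of soft heaps [3]. It is close to Brodal's soft sequence heaps [2].
- Using an approximate heap to settle part of an exact answer is the idea of [1, 5].
- Deriving variable bounds from subproblems by monotonicity is the idea of [14].
- Repeatedly discarding half of the variables goes back to [4].

All the statements we need are proved below.

## 2. Preliminaries

### 2.1 Conventions

We identify a tree node $v$ with the set of variables below it. By adding nodes with infinite bounds, we may assume that every internal node $v$ has exactly two children, always called $a$ and $b$. Let $P$ be the set of real solutions of the constraints.

**Normalization.** Working from the leaves up, replace $L_v$ by $\max(L_v,L_a+L_b)$ and $U_v$ by $\min(U_v,U_a+U_b)$. If an interval becomes empty, there is no real solution. Otherwise

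$$L_a+L_b\le L_v\le U_v\le U_a+U_b, \tag{1}$$

so every integer in $[L_v,U_v]$ is a sum of integers from $[L_a,U_a]$ and $[L_b,U_b]$. Splitting $B$ from the root down then gives a point of $\mathcal F$ in $O(n)$ time. In particular:

> **Integrality.** A laminar system with integer bounds that has a real solution has an integer solution.

From now on all instances are feasible, and we normalize after every modification.

**Fixing variables.** Suppose the variables outside a nonempty set $A$ are fixed at the values they have in some point of $\mathcal F$. Subtract these values from the bounds and delete the nodes disjoint from $A$. Merge each node that has only one child with that child, intersecting their intervals. In $O(n)$ time this gives an instance with $2|A|-1$ nodes.

**Ties.** A *unit* is a pair $(i,k)$ with $L_i<k\le U_i$. Order the units lexicographically by $(c_i(k),i,k)$. Add to each marginal cost $\eta$ times the rank of its unit. For small $\eta>0$ this gives convex functions with distinct marginal costs in exactly this order, and their minimizers over $\mathcal F$ also minimize $f$. The algorithm only compares marginal costs. So in Sections 2–5 we may assume that **all marginal costs are distinct**.

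**Reflection.** The substitution $x\mapsto-x$ gives another instance of (P). So each statement about upper bounds has a counterpart for lower bounds.

### 2.2 Exchanges

Let $e_i$ denote the $i$-th unit vector.

**Lemma 4.** For $x,y\in P$ we can write $x-y=\sum_{(i,j)}\gamma_{ij}(e_i-e_j)$, where every pair in the sum has $\gamma_{ij}>0$, $x_i>y_i$ and $x_j<y_j$, and the following hold.

(a) If $0\le\gamma'_{ij}\le\gamma_{ij}$ for all pairs, then $y+\sum\gamma'_{ij}(e_i-e_j)\in P$.

(b) For every pair, $y+e_i-e_j\in\mathcal F$ if $y$ is integral, and $x-e_i+e_j\in\mathcal F$ if $x$ is integral.

*Proof.* Let $w=x-y$. Send flow $|w(v)|$ along the edge between $v$ and its parent, upward if $w(v)>0$ and downward otherwise. Flow is conserved at all internal nodes. So it decomposes into leaf-to-leaf paths that follow the orientation. Let $\gamma_{ij}$ be the amount on the path from $i$ to $j$.

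For each such path and each node $v$, the number $(e_i-e_j)(v)$ is zero or has the sign of $w(v)$. In (a), the sum over $v$ therefore lies between $y(v)$ and $x(v)$. For (b), suppose $(e_i-e_j)(v)=1$ and $y$ is integral. Then $y(v)<x(v)\le U_v$, so $y(v)+1\le U_v$. The other cases are symmetric. ∎

**Lemma 5.** Let $x^*$ be optimal, let $y\in\mathcal F$, and suppose $y_i<x_i^*$. Then for some $j$ the point $y+e_i-e_j$ is feasible and strictly cheaper than $y$.

*Proof.* Take a pair $(i,j)$ in the decomposition of $x^*-y$. Both $y+e_i-e_j$ and $x^*-e_i+e_j$ are feasible. By convexity, optimality of $x^*$ and distinctness,
$$c_i(y_i+1)\le c_i(x_i^*)<c_j(x_j^*+1)\le c_j(y_j).\qquad∎$$

In particular, the optimum $x^*$ is unique.

### 2.3 The exact dynamic program

Let $W=\sum_i(U_i-L_i)$, and identify the units with their ranks $1,\dots,W$. The algorithm never computes ranks. It only compares units, with $0$ as a symbol below all of them. For a multiset $M$ of ranks and $\lambda\in\{0,\dots,W\}$, let $M(\lambda)$ be the number of elements of $M$ that are at most $\lambda$.

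For a leaf $i$, let $M_i$ be its set of units. For an internal node $v$, let $R_v=M_a\cup M_b$. Obtain $M_v$ by *trimming* $R_v$: delete its $L_v-L_a-L_b$ smallest and its $U_a+U_b-U_v$ largest elements. Thus $|M_v|=U_v-L_v$.

Let $\Phi_v(\tau)$ be the least cost of an assignment to the subtree of $v$ with total $\tau\in[L_v,U_v]$. By induction, $\Phi_v$ is convex and its increments are the costs of the units in $M_v$. Indeed, since $\Phi_a$ and $\Phi_b$ are convex, an optimal split of $\tau$ starts from $(L_a,L_b)$ and takes the $\tau-L_a-L_b$ cheapest increments in $R_v$. This rule is also valid when there are ties.

Write $\operatorname{med}$ for the median of three numbers. It is nondecreasing in each argument and commutes with nondecreasing functions. Define
$$Y_v(\lambda)=L_v+M_v(\lambda),\qquad Z_v(\lambda)=L_a+L_b+R_v(\lambda).$$
Then $Z_v=Y_a+Y_b$ and $Y_v=\operatorname{med}(L_v,Z_v,U_v)$. Define the thresholds
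$$\alpha_v=\min\{\lambda:Z_v(\lambda)\ge L_v\},\qquad \beta_v=\min\{\lambda:Z_v(\lambda)\ge U_v\}.$$
Finally, define *prices* from the root down:
$$\pi_{\rm root}=0,\qquad \pi_a=\pi_b=\operatorname{med}(\alpha_v,\pi_v,\beta_v).$$

**Lemma 6.** $x^*(v)=Y_v(\pi_v)$ for every node $v$.

*Proof.* At the root both sides equal $B$. Suppose the claim holds at $v$, and let $\mu=\pi_a=\pi_b$. The function $Z_v$ rises in steps of at most one. So (1) gives $Z_v(\alpha_v)=L_v$ and $Z_v(\beta_v)=U_v$. Hence
$$Z_v(\mu)=\operatorname{med}(L_v,Z_v(\pi_v),U_v)=x^*(v).$$
The $x^*(v)-L_a-L_b$ cheapest elements of $R_v$ are therefore those at most $\mu$. The optimal split is $(Y_a(\mu),Y_b(\mu))$. ∎

### 2.4 Two monotonicity properties

**Lemma 7.** Let $I$ be an instance with optimum $x^*$.

(a) *Truncation.* Let $p$ be an integer vector. Suppose that $I$ with the extra constraints $x\le p$ is feasible and has optimum $x'$. If $x'_i<p_i$, then $x_i^*\le x'_i$.

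(b) *Restriction.* Let $\emptyset\ne A\subseteq V$. In $O(n)$ time we can fix the variables outside $A$ so that the optimum $x^A$ of the resulting instance $I|A$ satisfies $x_i^A\ge x_i^*$ for all $i\in A$.

*Proof.* (a) Otherwise Lemma 5 improves $x'$ without violating $x\le p$.

(b) Find $y\in\mathcal F$ maximizing $y(A)$, by running the dynamic program for the cost $x(V\setminus A)$. All increments are 0 or 1, so two counters represent each multiset, and the time is $O(n)$. Fix the variables outside $A$ at their values in $y$.

Extend $x^A$ by these values to a point $y'\in\mathcal F$. Then $y'(A)=y(A)$. Suppose $y'_i<x_i^*$ for some $i\in A$. Lemma 5 gives a cheaper feasible point $y'+e_i-e_j$. If $j\notin A$, this contradicts the maximality of $y(A)$. If $j\in A$, it contradicts the optimality of $x^A$. ∎

## 3. Halving a bracket in linear time

A *bracket* is a box $[\ell,u]$ with integer corners such that $\ell\le x^*\le u$. Its *width* is $\|u-\ell\|_1$.

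**Proposition 8 (halving).** Given a bracket, we can find in $O(n)$ time a bracket inside it of at most half the width.

### 3.1 Rounded passes

A multiset $M'$ of ranks is a *$\delta$-rounding* of $M$ if $|M'|=|M|$ and
$$M(\lambda)-\delta\le M'(\lambda)\le M(\lambda)\quad\text{for all }\lambda.$$

A *rounded pass* with errors $\delta_v\ge0$ is the following variant of the dynamic program.

- At a leaf, $\tilde M_i$ is a $\delta_i$-rounding of $M_i$.
- At an internal node, $\tilde R_v$ is a $\delta_v$-rounding of the multiset union of $\tilde M_a$ and $\tilde M_b$. Then $\tilde M_v$ is obtained by trimming $\tilde R_v$.

Define $\tilde Y_v,\tilde Z_v,\tilde\alpha_v,\tilde\beta_v,\tilde\pi_v$ from these multisets as in Section 2.3. Then

$$\tilde Y_a+\tilde Y_b-\delta_v\le\tilde Z_v\le\tilde Y_a+\tilde Y_b,\qquad \tilde Y_v=\operatorname{med}(L_v,\tilde Z_v,U_v). \tag{2}$$

The next lemma evaluates the exact leaf functions at the rounded prices. One rounding error can change many prices, but it contributes only once to the total excess.

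**Lemma 9.** Let $\hat x_i=Y_i(\tilde\pi_i)$. Then $\hat x\ge x^*$ and $\hat x(V)\le B+\sum_v\delta_v$.

*Proof.* By (2) and induction from the leaves, $\tilde Y_v\le Y_v$ and $\tilde Z_v\le Z_v$. Hence $\tilde\alpha_v\ge\alpha_v$ and $\tilde\beta_v\ge\beta_v$. Induction from the root gives $\tilde\pi_v\ge\pi_v$. By Lemma 6, $\hat x\ge x^*$.

For the second claim, put $G_i=Y_i$ at the leaves. At internal nodes put
$$H_v=G_a+G_b,\qquad G_v(\lambda)=H_v\big(\operatorname{med}(\tilde\alpha_v,\lambda,\tilde\beta_v)\big).$$
Then $\hat x(v)=G_v(\tilde\pi_v)$. All these functions are nondecreasing, so

$$G_v(\lambda)=\operatorname{med}\big(H_v(\tilde\alpha_v),H_v(\lambda),H_v(\tilde\beta_v)\big). \tag{3}$$

By (3), no step of $G_v$ exceeds the corresponding step of $H_v$. Induction therefore gives

$$H_v(\lambda)-H_v(\lambda-1)\le\sum_{i\in v}\big(Y_i(\lambda)-Y_i(\lambda-1)\big)\le1, \tag{4}$$

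where the last inequality holds because only one unit has rank $\lambda$.

Let $E_v$ be the sum of the errors in the subtree of $v$, including $\delta_v$. We prove by induction that $G_v\le\tilde Y_v+E_v$. This holds at the leaves. At an internal node, the induction hypothesis and (2) give $H_v\le\tilde Z_v+E_v$.

Let $\tau\in\{L_v,U_v\}$ and $\mu=\min\{\lambda:\tilde Z_v(\lambda)\ge\tau\}$. If $\mu=0$, then $H_v(\mu)\le L_a+L_b+E_v\le\tau+E_v$. If $\mu>0$, then (4) gives
$$H_v(\mu)\le H_v(\mu-1)+1\le\tilde Z_v(\mu-1)+1+E_v\le\tau+E_v.$$
Thus $H_v(\tilde\alpha_v)\le L_v+E_v$ and $H_v(\tilde\beta_v)\le U_v+E_v$. Now (3) yields
$$G_v\le\operatorname{med}(L_v+E_v,\ \tilde Z_v+E_v,\ U_v+E_v)=\tilde Y_v+E_v.$$
At the root, $\tilde Y$ is identically $B$. This proves the lemma. ∎

### 3.2 A rounded pass in linear time

**Lemma 10.** In $O(n)$ time we can carry out a rounded pass with integer errors satisfying $\sum_v\delta_v\le W/8$. The pass outputs all $\tilde\alpha_v$ and $\tilde\beta_v$. For each leaf it also outputs $\delta_i$ and a list of at most 16 pairs (rank, multiplicity) describing $\tilde M_i$.

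*Proof.* Let $s_h=8(h+1)(h+2)$, so that $\sum_{h\ge0}1/s_h=1/8$.

**Compression.** To compress a nonempty sorted multiset $M$ at level $h$, let $q=\lceil |M|/s_h\rceil$. Cut $M$ into consecutive blocks of $q$ elements, the last possibly shorter. Replace every element by the largest element of its block. The result is stored as a sorted list of at most $s_h$ *entries* (rank, multiplicity).

For any $\lambda$, at most one block contains both an element $\le\lambda$ and an element $>\lambda$. So compression is a rounding with error $q-1\le|M|/s_h$. An empty multiset is left unchanged, with error 0.

**Representation.** A *run of level $h$* is a sorted doubly linked list of at most $s_h$ entries, possibly empty. Let $n_v$ be the number of leaves below $v$. We store $\tilde M_v$ as a union of runs, with one run of level $h$ for each nonzero binary digit $2^h$ of $n_v$.

The runs are linked in order of increasing level. Each run has two pointers. Among itself and all later runs, they point to a run containing the smallest element and to a run containing the largest. The pointers are null if all these runs are empty. The pointers of a run can be computed from those of its successor in $O(1)$ time.

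**Leaves.** Compress $M_i$ at level 0 and keep a copy of the result. This takes $O(1)$ time, because the $k$-th smallest element of $M_i$ is the unit $(i,L_i+k)$.

**Union.** At an internal node, combine the two lists of runs as in binary addition. When two runs have the same level $h-1$, merge them and compress the result at level $h$. This creates a run of level $h$ in $O(s_h)$ time. The resulting multiset is $\tilde R_v$, and $\delta_v$ is the sum of the errors of these compressions.

Let $g_v=\lfloor\log_2\min(n_a,n_b)\rfloor$. Let $h_v$ be the maximum of $g_v$ and the levels of the runs created at $v$. The runs above level $h_v$ form an untouched suffix of one of the two lists, and their pointers remain valid. So, apart from the merges, the union takes $O(1+h_v)$ time.

**Trimming.** To delete a given number of largest elements, follow the pointer of the first run to a largest entry and reduce its multiplicity. If the entry is exhausted, remove it, recompute the pointers of its run and of all earlier runs, and continue. Removing an entry from a run of level $h$ costs $O(h+1)$. At most one step does not exhaust an entry, and it costs $O(1)$. Smallest elements are deleted in the same way.

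Delete the largest elements first. Then $\tilde\beta_v$ is the largest remaining element, or 0 if none remains. Next delete the smallest elements. Then $\tilde\alpha_v$ is the last of these deleted, or 0 if there is none.

**Error.** Each run of level $h$ is built from a group of $2^h$ leaves. Different runs of level $h$ have disjoint groups. So at most $n/2^h$ such runs are ever created, and the multisets compressed at level $h$ have total size at most $W$. The total error is at most $\sum_hW/s_h=W/8$.

**Time.** Charge to each run its creation and the removal of its entries. If it is created at $v$ and has level $h_v$, also charge to it the $O(1+h_v)$ cost of that union. A run of level $h$ is charged $O((h+1)s_h)$. These charges sum to
$$O\Big(\sum_{h\ge0}n2^{-h}(h+1)^3\Big)=O(n).$$

The remaining cost is $O(\sum_v(1+g_v))$. For each $h\ge1$, the nodes with $n_v\ge2^h$ form a subtree with at most $n/2^h$ leaves. The nodes with $g_v\ge h$ are its branching nodes, so there are at most $n/2^h$ of them. Hence $\sum_vg_v\le n$. ∎

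### 3.3 Proof of Proposition 8

Intersect the bounds of each variable with the given bracket. The optimum is unchanged, and $W$ is now at most the width of the bracket. Apply Lemma 10, compute the prices $\tilde\pi$, and put
$$u_i=\min\{U_i,\ \tilde Y_i(\tilde\pi_i)+\delta_i\}.$$
This takes $O(n)$ time, and $\hat x_i\le u_i\le\hat x_i+\delta_i$. By Lemma 9, $u\ge x^*$ and
$$\|u-x^*\|_1=u(V)-B\le2\sum_v\delta_v\le W/4.$$
Reflection gives $\ell$ with $L_i\le\ell_i\le x_i^*$ for all $i$ and $\|x^*-\ell\|_1\le W/4$. ∎

## 4. From a one-sided bound to a bracket

If $\ell\le x^*$ and $\|x^*-\ell\|_1\le K$, the obvious bracket $[\ell,\ell+K\mathbf 1]$ has width $nK$. The next lemma avoids this factor $n$.

**Lemma 11.** Suppose we are given an integer $K\ge n$ and an integer vector $\ell\le x^*$ with $\|x^*-\ell\|_1\le K$. Then we can find a bracket $[\ell,u]$ of width at most $2K$ in $O(n)$ time.

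*Proof.* Add the constraints $x\ge\ell$, and call the resulting instance $I$. The optimum is unchanged. Every feasible $x$ now satisfies $\|x-\ell\|_1=B-\ell(V)\le K$.

Take a feasible point $z$. Let $t=\lceil4K/n\rceil$ and $p=z+t\mathbf 1$. Let $x'$ be the optimum under the extra constraints $x\le p$. For this truncated instance, $[\ell,p]$ is a bracket of width at most $K+nt\le6K$. Three halvings give $u'$ with $x'\le u'\le p$ and $\|u'-x'\|_1\le K$. Hence $\|u'-\ell\|_1\le2K$.

Let $A=\{i:u'_i=p_i\}$. Since $p_i-\ell_i\ge t$, we have $|A|\le2K/t\le n/2$. For $i\notin A$, Lemma 7(a) gives $x_i^*\le u'_i$.

If $A\neq\emptyset$, form $I|A$. Its optimum $x^A$ extends to a feasible point of $I$, so $x^A\ge\ell|_A$ and $\|x^A-\ell|_A\|_1\le K$. A recursive call with the same $K$ gives $u''\ge x^A$ with $\|u''-\ell|_A\|_1\le2K$. By Lemma 7(b), $u''\ge x^*|_A$.

Using $u''$ on $A$ and $u'$ elsewhere gives a bracket for $I$ of width at most $4K$. Two halvings give $u\ge x^*$ with $\|u-x^*\|_1\le K$, and so $\|u-\ell\|_1\le2K$.

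The running time satisfies $T(n)\le T(\lfloor n/2\rfloor)+O(n)$, so it is $O(n)$. ∎

Reflecting Lemma 11 and halving four more times gives the form we will use.

**Corollary 12.** Suppose we are given an integer $K\ge n$ and an integer vector $u\ge x^*$ with $\|u-x^*\|_1\le K$. Then in $O(n)$ time we can find a bracket $[\ell',u']$ of width at most $K/8$ with $u'\le u$.

## 5. Proof of Theorem 1

### 5.1 A counting lemma

For the original instance, define
$$D(t)=\max_{x,y\in\mathcal F}\big|\{i:x_i-y_i\ge t\}\big|.$$
This is the largest number of variables that can increase by $t$ simultaneously. It is used only in the analysis.

**Lemma 13.** $\displaystyle\sum_{h\ge0}D(2^h)\le8\log_2|\mathcal F|+7n.$

*Proof.* Let $\psi(s)=\log_2\max(1,\lfloor s\rfloor)$. Then $\psi\ge0$, and $\psi(s)\ge\log_2s-1$ for $s>0$. We first show that

$$\sum_i\psi(|w_i|)\le2\log_2|\mathcal F|\qquad\text{for every } w\in P-P. \tag{5}$$

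Write $w=x-y$ with $x,y\in P$, and let $Q=\{i:w_i\ge1\}$. For each $i\in Q$ choose an integer $z_i\in[y_i,x_i]$. There are at least $\lfloor w_i\rfloor$ choices.

Apply Lemma 4(a) with $\gamma'_{ij}=\gamma_{ij}(z_i-y_i)/w_i$ for $i\in Q$, and $\gamma'_{ij}=0$ otherwise. This gives a point of $P$ that equals $z$ on $Q$. By integrality, applied with these coordinates fixed, some point of $\mathcal F$ equals $z$ on $Q$. Hence $\prod_{i\in Q}\lfloor w_i\rfloor\le|\mathcal F|$. The same argument applies to $-w$, and (5) follows.

Only finitely many $h$ have $D(2^h)>0$. For each of them choose $w^h\in\mathcal F-\mathcal F$ with $D(2^h)$ coordinates that are at least $2^h$. Let $S$ be the set of $i$ such that $w_i^h\ge2^h$ for some $h$, and let $h(i)$ be the largest such $h$. Then
$$\sum_hD(2^h)\le\sum_{i\in S}(h(i)+1).$$

Take independent uniform signs $\sigma_h\in\{-1,1\}$, and put
$$w=\sum_h\sigma_h\,2^{-h/2-2}\,w^h.$$
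The set $P-P$ is convex and symmetric about 0, and $\sum_{h\ge0}2^{-h/2-2}<1$. So $w\in P-P$.

Fix $i\in S$ and all signs except $\sigma_{h(i)}$. At least one of the two values of $\sigma_{h(i)}$ gives $|w_i|\ge2^{h(i)/2-2}$. Therefore
$$\mathbb E\,\psi(|w_i|)\ge\tfrac12\big(h(i)/2-3\big).$$
Taking expectations in (5) gives $\sum_{i\in S}h(i)\le8\log_2|\mathcal F|+6n$. ∎

### 5.2 The algorithm

The procedure $\mathrm{Locate}(J,t)$ takes an integer $t\ge1$ and an instance $J$ with $k$ variables. It returns a bracket for $J$ of width at most $tk$.

1. Find a feasible point $z$ of $J$, and let $p=z+2t\mathbf 1$. Apply Corollary 12 to $J$ truncated by $x\le p$, with upper bound $p$ and $K=2tk$. Let $u'$ be the upper corner returned, and put $A^+=\{i:u'_i=p_i\}$.
2. Compute $A^-$ by the reflected procedure, using the constraints $x\ge z-2t\mathbf 1$. Let $A=A^+\cup A^-$.
3. Form $J'$ from $J$ by adding $|x_i-z_i|\le2t$ for all $i\notin A$. For these $i$, put $u_i=z_i+2t$.
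4. If $A\ne\emptyset$, let $u|_A$ be the upper corner of $\mathrm{Locate}(J'|A,\,2t)$.
5. Apply Corollary 12 to $J$, with upper bound $u$ and $K=4tk$. Return the resulting bracket.

**Steps 1–3.** Let $x^*$ be the optimum of $J$, and let $x'$ be the optimum of the truncated instance. Since $x'\le p$ and $x'$ has the same total as $z$, we have $\|p-x'\|_1=2tk$. So Corollary 12 applies, and
$$x'\le u'\le p,\qquad\|u'-x'\|_1\le tk/4.$$
For $i\notin A^+$, Lemma 7(a) gives $x_i^*<z_i+2t$. Symmetrically, $x_i^*>z_i-2t$ for $i\notin A^-$. Hence $J'$ has the same optimum as $J$.

**The size of $A$.** Every instance in the recursion arises from the original one by tightening bounds and fixing variables. So $x'$ and $z$ extend to points of $\mathcal F$.

Each $i\in A^+$ satisfies $x'_i-z_i\ge t$ or $u'_i-x'_i>t$. At most $D(t)$ indices are of the first kind, and at most $k/4$ are of the second. The same holds for $A^-$. Therefore

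$$|A|\le k/2+2D(t). \tag{6}$$

Since $D(t)=0$ for large $t$, the recursion terminates.

**Steps 4–5.** By induction and Lemma 7(b), $u\ge x^*$. Let $y$ be the optimum of $J'|A$, extended by the fixed values. If $A$ is empty, let $y=z$. In both cases $y$ is feasible for $J'$, so it has the same total as $x^*$. Thus
$$\|u-x^*\|_1=\sum_{i\in A}(u_i-y_i)+\sum_{i\notin A}(u_i-y_i)\le2t|A|+4t(k-|A|)\le4tk.$$
So Corollary 12 applies in Step 5, and the returned bracket has width at most $tk$.

**Running time.** Call $\mathrm{Locate}(I,1)$ on the original instance $I$. Let $k_h$ be the number of variables at recursion depth $h$, where $t=2^h$. The work at that depth is $O(k_h)$. We have $k_0=n$, and $k_{h+1}\le k_h/2+2D(2^h)$ by (6). Summing and using Lemma 13,
$$\sum_hk_h\le2n+4\sum_hD(2^h)=O(n+\log|\mathcal F|).$$

**Finishing.** We now have a bracket $[\ell,u]$ of width at most $n$. Repeat the following: fix all variables with $\ell_i=u_i$, stop if none remains, and otherwise halve the bracket of the remaining instance.

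The number of unfixed variables is at most the width. So after $r$ halvings at most $n/2^r$ variables remain. This loop takes $O(n)$ time in total and determines $x^*$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We use a resisting oracle in the style of Nemirovsky and Yudin [11].

For integers $\ell\le u$, call $g:\mathbb Z\to\mathbb R$ *flat on* $[\ell,u]$ if

- $g=0$ on $[\ell,u]$ and $g>0$ elsewhere, and
- $g(k-1)-2g(k)+g(k+1)>0$ whenever $k\le\ell$ or $k\ge u$.

Such a function is convex. An example is $\operatorname{dist}(\cdot,[\ell,u])^2$.

**Shrinking.** Let $g$ be flat on $[\ell,u]$, and let $[\ell',u']\subseteq[\ell,u]$ be a nonempty integer interval. Replace $g$ on $[\ell,u]$ by $\eta\operatorname{dist}(\cdot,[\ell',u'])^2$, and leave it unchanged elsewhere. For small $\eta>0$ the result is flat on $[\ell',u']$. Indeed, strictly between $\ell$ and $u$ the second differences are those of the scaled squared distance. All other second differences were positive, and at most four of them change, each by $O(\eta)$.

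**The adversary.** It maintains intervals $[\ell_i,u_i]$, initially $[L_i,U_i]$, and functions $g_i$ flat on them. Suppose the algorithm asks for $f_i(q)$.

If $q\in[\ell_i,u_i]$, the adversary first shrinks this interval to one of
$$[\ell_i,q-1],\qquad\{q\},\qquad[q+1,u_i].$$
It chooses a part that retains at least a third of the points of $\mathcal F\cap\prod_j[\ell_j,u_j]$. In all cases it then answers $g_i(q)$.

Afterwards, either $q$ lies outside the interval or the interval is $\{q\}$. So later shrinking never changes this answer.

If the algorithm stops after fewer than $\log_3|\mathcal F|$ queries, at least two feasible points remain in the box. For either point, shrinking all intervals to its coordinates gives convex costs that agree with all answers and have that point as their unique optimum. The algorithm is wrong for at least one of these two inputs. ∎

## 7. Proof of Theorem 3

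**Upper bound.** We use a proximity bound of the kind in [7, 9], and include the short proof. We claim that every integer optimum $z$ is within $\ell_1$-distance $2n$ of a real optimum.

Let $x$ be a real optimum closest to $z$ in $\ell_1$, and decompose $x-z$ by Lemma 4. Suppose some pair $(i,j)$ has $x_i>z_i+1$ and $x_j<z_j-1$. Since $z+e_i-e_j\in\mathcal F$, we have $c_i(z_i+1)\ge c_j(z_j)$. For small $\gamma>0$, the point $x'=x-\gamma(e_i-e_j)$ lies in $P$ and is closer to $z$. By convexity,
$$f(x')-f(x)\le\gamma\big(c_j(z_j)-c_i(z_i+1)\big)\le0.$$
This contradicts the choice of $x$.

So every pair has an end $r$ with $|x_r-z_r|\le1$. The coefficients of the pairs with a given end $r$ sum to $|x_r-z_r|$. Hence $\sum\gamma_{ij}\le n$ and $\|x-z\|_1\le2n$, as claimed.

Now let $s=\lceil2n/\varepsilon\rceil$. Multiply all bounds by $s$, solve the integer problem with costs $f_i(\cdot/s)$, and divide the solution by $s$. The result is feasible and within $\ell_1$-distance $2n/s\le\varepsilon$ of an optimum. Since $sB/n\le3B/\varepsilon$, Theorem 1 gives the stated time.

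**Lower bound.** Let $d=B/(n-1)$. Take the constraints $0\le x_i\le d$ for $i<n$, together with $0\le x_n\le B$ and $x(V)=B$. Let $f_n=0$.

For $i<n$, use the adversary of Section 6 on the grid $\frac1s\mathbb Z$, now always keeping the part with the most grid points. Extend its functions by linear interpolation. Each real query is answered by at most two grid queries.

After $q_i$ grid queries to $f_i$, its interval has length at least $3^{-q_i}d-1/s$. After $Q$ real queries we have $\sum_iq_i\le2Q$. By convexity of $q\mapsto3^{-q}$, the total length $\Lambda$ of the intervals satisfies
$$\Lambda\ge B\,3^{-2Q/(n-1)}-\varepsilon.$$

Shrink all intervals to their left ends, or all to their right ends. This gives two inputs consistent with the answers. Their optima are unique and differ by $\Lambda$ in the last coordinate. An output within $\ell_\infty$-distance $\varepsilon$ of both requires $\Lambda\le2\varepsilon$. Hence $Q\ge\frac{n-1}{2}\log_3\frac{B}{3\varepsilon}$. ∎

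## References

1. B. A. Berendsohn, E. Gorbachev, L. Kozma. The sync heap: delete first, ask questions later. arXiv:2608.07134, 2026.
2. G. S. Brodal. Soft sequence heaps. *SOSA* 2021. arXiv:2008.05398.
3. B. Chazelle. The soft heap: an approximate priority queue with optimal error rate. *J. ACM* 47(6), 2000.
4. G. N. Frederickson, D. B. Johnson. The complexity of selection and ranking in X+Y and matrices with sorted columns. *J. Comput. Syst. Sci.* 24, 1982.
5. M. Görgens. Answer on Computer Science Stack Exchange, cs.stackexchange.com/a/171695, as credited in [1].
6. B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Universal optimality of Dijkstra via beyond-worst-case heaps. *FOCS* 2024.
7. D. S. Hochbaum. Lower and upper bounds for the allocation problem and other nonlinear optimization problems. *Math. Oper. Res.* 19(2):390–409, 1994. See also the correction by S. Moriguchi and A. Shioura, *Math. Oper. Res.* 29, 2004.
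8. V. Kolmogorov, T. Pock, M. Rolínek. Total variation on a tree. *SIAM J. Imaging Sci.* 9, 2016. arXiv:1502.07770.
9. S. Moriguchi, A. Shioura, N. Tsuchimura. M-convex function minimization by continuous relaxation approach: proximity theorem and algorithm. *SIAM J. Optim.* 21, 2011.
10. J. I. Munro, M. S. Paterson. Selection and sorting with limited storage. *Theoret. Comput. Sci.* 12, 1980.
11. A. S. Nemirovsky, D. B. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.
12. M. H. H. Schoot Uiterkamp, M. E. T. Gerards, J. L. Hurink. On a reduction for a class of resource allocation problems. arXiv:2008.11829, 2020.
13. T. Vidal, D. Gribel, P. Jaillet. Separable convex optimization with nested lower and upper constraints. *INFORMS J. Optim.* 1(1):71–90, 2019.
14. T. Vidal, P. Jaillet, N. Maculan. A decomposition algorithm for nested resource allocation problems. *SIAM J. Optim.* 26(2):1322–1340, 2016. arXiv:1404.6694.
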